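\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{hypothesis*}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tower}{\operatorname{tower}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\idx}{\operatorname{idx}}
\newcommand{\rev}[1]{#1^{\mathrm{rev}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\emp}{\epsilon}
\newcommand{\lo}{\mathord{\triangleright}}
\newcommand{\ro}{\mathord{\triangleleft}}
\newcommand{\tk}{\mathsf{tk}}
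\newcommand{\skp}{\mathsf{skip}}
\newcommand{\lab}[1]{\underline{#1}}

\title{The Height of the Tower in\\ Regular Expression Matching with Complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An extended regular expression (ERE) is a regular expression that may use complement.
An ERE of length $m$ can be matched against a string of length $n$ in $O(n^\omega m)$ time by dynamic programming, or in $n\cdot\tower(O(m))$ time by building an automaton.
Nogami, Nakamura and Terauchi showed, under fine-grained hypotheses, that a tower of height $o(m/\log m)$ does not buy a smaller exponent of $n$, even without Kleene star.
We determine the height that is needed over a fixed alphabet. It turns out to depend on the star.
\begin{itemize}
\item For general EREs, there is a constant $\gamma>0$ such that, for every $\eps>0$, time $n^{2-\eps}\tower(\gamma m)$ is impossible under the moderate-dimension Orthogonal Vectors Conjecture. The same holds with exponent $\omega-\eps$ under the $k$-Clique Hypothesis, and with $3-\eps$ in the combinatorial setting. This height is optimal up to a constant factor.
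\item For star-free EREs, these lower bounds hold with height $\gamma m/(\log^*m\cdot\log\log^*m)$.
\item Unconditionally, star-free EREs can be matched in $n\cdot\tower(O(m/\log^*m))$ time. So the second item is optimal up to a factor $O(\log\log^*m)$ in the height, and the first item is false without the star.
\end{itemize}
The quadratic lower bounds also follow from the hardness of formula satisfiability.
As a byproduct, emptiness and equivalence of star-free expressions can be decided in time $\tower(O(m/\log^*m))$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given a regular expression of length $m$ and a string of length $n$, Thompson's algorithm~\cite{Tho68} decides in $O(nm)$ time whether the expression matches the string.
Adding the \emph{complement} operator $\neg r$ does not add any new languages, but it makes this task considerably harder.
Two algorithms are known for the resulting \emph{extended regular expressions (EREs)}.
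The first is the $O(n^3m)$-time dynamic program of Hopcroft and Ullman~\cite{HU79}.
Bille, G{\o}rtz and Jessen~\cite{BGJ25} observed that it can be run in $O(n^\omega m)$ time, where $\omega$ is the matrix multiplication exponent, and refined it further.
The second converts the ERE into a finite automaton.
It is linear in $n$, but each complement may cost an exponential, which gives a running time of $n\cdot\tower(O(m))$.
Here $\tower(0)=1$ and $\tower(i+1)=2^{\tower(i)}$.

Nogami, Nakamura and Terauchi~\cite{NNT26} recently studied what lies between these two algorithms.
For expressions with intersection or squaring only, they located the threshold: conditionally, the exponent of $n$ drops when a factor $2^{\Theta(m)}$ is allowed, and not before.
For complement, their Theorem~3 excludes time $n^{2-\eps}\tower(o(m/\log m))$ under the moderate-dimension Orthogonal Vectors Conjecture (OVC).
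It gives the same bound with exponent $\omega-\eps$ under the $k$-Clique Hypothesis, and with $3-\eps$ for combinatorial algorithms under the Combinatorial $k$-Clique Hypothesis.
The theorem holds even for \emph{star-free} EREs, those without Kleene star, and it is the strongest lower bound for the problem that we know of.
It leaves a logarithmic gap in the number of exponentials, and so we ask: \emph{How high must the tower be before the exponent of $n$ drops?}

\subsection{Our Results}

We answer the question up to a constant factor for general EREs, and up to a factor $O(\log\log^*m)$ for star-free EREs.
The two answers are different.
As in~\cite{NNT26}, the alphabet is fixed. Our lower bounds need only two letters.

\subsubsection{Hardness of Matching with Complement}

\begin{theorem}\label{thm:ere}
There is an absolute constant $\gamma>0$ such that the following hold for ERE matching over $\{0,1\}$, with $g(m)=\tower(\gamma m)$ and any constant $\eps\in(0,1)$.
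\begin{enumerate}
\item[(a)] An $O(n^{2-\eps}g(m))$-time algorithm would refute moderate-dimension OVC.
\item[(b)] An $O(n^{\omega-\eps}g(m))$-time algorithm would refute the $k$-Clique Hypothesis. A combinatorial $O(n^{3-\eps}g(m))$-time algorithm would refute the Combinatorial $k$-Clique Hypothesis.
\item[(c)] An $O(n^{2-\eps}g(m))$-time algorithm would decide the satisfiability of polynomial-size Boolean formulas on $\nu$ variables in $2^{(1-\eps/2+o(1))\nu}$ time.
\end{enumerate}
\end{theorem}

In particular, $\tower(o(m))$ is excluded.
Since $n\cdot\tower(O(m))$ time is achievable, only the constant $\gamma$ can still be improved.
Part (c) has no counterpart in~\cite{NNT26}.
It follows the program of Abboud, Hansen, Vassilevska Williams and Williams~\cite{AHVW16}, who based quadratic lower bounds on satisfiability problems more general than CNF-SAT.

\begin{remark}
Fine-grained hypotheses are currently in flux.
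Refutations of the Exponential Time Hypothesis and its strong form were announced in October 2026. Chukhin~\cite{Chu26} describes them and reports that OVC remains open.
The bibliography of~\cite{MIT26} also lists a work whose title announces the failure of a $k$-Clique hypothesis; we have not examined that work.
We therefore prove a reduction that works for every exponent and starts from a problem containing OV, Clique and formula satisfiability as special cases (Lemmas~\ref{lem:sources} and~\ref{lem:reduction}).
It transfers whatever hardness any of these problems has.
\end{remark}

\subsubsection{Hardness of Star-Free Matching}

Write $\lambda(m)=\log^*m\cdot\log\log^*m$.

\begin{theorem}\label{thm:sf}
There is an absolute constant $\gamma>0$ such that parts (a), (b) and (c) of Theorem~\ref{thm:ere} hold for star-free ERE matching over $\{0,1\}$ with $g(m)=\tower(\gamma m/\lambda(m))$.
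\end{theorem}

This strengthens every part of~\cite[Theorem~3]{NNT26}, for the same class of expressions and under the same hypotheses.

\subsubsection{A Faster Algorithm for Star-Free Matching}

One might expect the factor $\lambda(m)$ to be an artifact of the proof.
Most of it is not.
The \emph{star height} of an ERE is the nesting depth of its stars.

\begin{theorem}\label{thm:upper}
Fix an alphabet. Given an ERE of length $m$ and star height $H$, an equivalent deterministic finite automaton (DFA) can be built in time $\tower(O(H+m/\log^*m))$.
In particular, star-free ERE matching can be solved in $n\cdot\tower(O(m/\log^*m))$ time.
\end{theorem}

Thus Theorem~\ref{thm:ere} can hold only because of expressions with $\Omega(m)$ nested stars.
The theorem also bears on a classical problem.

\begin{corollary}\label{cor:states}
Over a fixed alphabet with at least two letters, the largest minimal DFA of a star-free ERE of length at most $m$ has $\tower\bigl(m/(\log^*m)^{1+o(1)}\bigr)$ states.
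Emptiness and equivalence of star-free EREs are decidable in time $\tower(O(m/\log^*m))$.
\end{corollary}

Stockmeyer~\cite{Sto74} proved that star-free emptiness needs a tower of height $\Omega(\log m)$.
As we recall from the account in~\cite{CH90}, F\"urer~\cite{Fur78} raised this to $\Omega(m/(\log^*m)^2)$.
We have not been able to consult F\"urer's thesis, and it may contain ideas related to our gadgets.
What we claim as new in Corollary~\ref{cor:states} is the upper bound; we know of no earlier one of height $o(m)$.
Table~\ref{tab:sum} compares the old and new bounds for matching.

\begin{table}[t]
\centering
\caption{Tower heights over a fixed alphabet. An excluded height conditionally does not lower the exponent of $n$. A sufficient height gives time linear in $n$.}\label{tab:sum}
\medskip
\begin{tabular}{lllll}
\toprule
 & \multicolumn{2}{c}{Excluded} & \multicolumn{2}{c}{Sufficient}\\
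Class & \cite{NNT26} & This paper & Known & This paper\\
\midrule
ERE & $o(m/\log m)$ & $\gamma m$ & $O(m)$ & $O(H+m/\log^*m)$\\
Star-free ERE & $o(m/\log m)$ & $\gamma m/(\log^*m\cdot\log\log^*m)$ & $O(m)$ & $O(m/\log^*m)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical Overview}

The reduction of~\cite{NNT26} compares two long vectors by tagging each entry with its index, tagging each bit of the index with its own index, and so on.
Nested counters of this kind go back to Stockmeyer~\cite{Sto74}; see also Frick and Grohe~\cite{FG04}.
We keep this idea and package it as a game on a pair of trees of height $h$.
The game is a normal form for the communication protocols with alternation of Babai, Frankl and Simon~\cite{BFS86}.
Each level of the game costs one complement, and the expression must move from a node to one of its children without leaving the node.
To do so it has to recognize the delimiters of the current level.
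Spelling out the level costs $\log h$ symbols, and this is the source of the factor $\log m$ in~\cite{NNT26}.

With the star, we avoid naming the level.
The expression for level $i$ contains the expression for level $i-1$ only once, but under a star, and uses that one occurrence both to play the game and to recognize delimiters.
This is in the spirit of the trick that merges several occurrences of a subformula in first-order logic (see~\cite{FR79}).
The obstacle is that every level flips all answers.
We get around it by letting each delimiter carry a table of the answers it should receive at every level.
Without the star, we instead compare level numbers by a much smaller instance of the same game, at a cost of $O(\lambda(h))$ symbols per level.

For the upper bound, call an expression \emph{small} if its length is at most a suitable constant times $\log^*m$.
All small expressions together are recognized by a single monoid of size at most $\log m$.
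Along a path in the parse tree, only $O(m/\log^*m)$ operations combine two large operands.
The others, apart from stars, are complements or have a small operand.
We show that these cost only $O(\log m)$ exponentials \emph{in total}, using Simon's factorization forests~\cite{Sim90}.
The closest earlier result we know is due to Della Monica, Montanari, Puppis and Sala~\cite{DMPS23}, who showed that the interval logic of prefixes and suffixes is elementary under homogeneity.
Roughly, that is the case in which the small operands impose no constraint.
Our proof is different from theirs.

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:upper} proves the upper bound.
The two longest verifications are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

Let $[i,j]=\{i,\dots,j\}$.
Logarithms are binary, real arguments of $\tower$ are rounded down, and $\lambda(m)$ is taken to be $1$ for $m\le2$.
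For $x>1$ we have $\tower(\log^*x-1)<x\le\tower(\log^*x)$.
We write $\exp_4(q)$ for the fourfold exponential $2^{2^{2^{2^q}}}$, and $\bigodot$ for iterated concatenation.

EREs over an alphabet $\Sigma$ are generated by
\[
r::=a\mid\emp\mid\emptyset\mid r_1r_2\mid r_1+r_2\mid r_1\cap r_2\mid\neg r\mid r^*\qquad(a\in\Sigma).
\]
The length $|r|$ is the number of nodes in the parse tree.
Removing $\cap$ by De Morgan's law changes it by only a constant factor.
We write $w\in r$ if $r$ matches $w$; this does not depend on which alphabet containing the letters of $w$ is used for complement.
The star-free expression $\top=\neg\emptyset$ matches every string.
A set of letters, also written $[a_1\cdots a_k]$, stands for their union.
We write $\rev w$ for the reversal of a string, and $\rev r$ for $r$ with all concatenations reversed.
Strings $v,v'$ are \emph{syntactically congruent} for $r$ if $xvy\in r\iff xv'y\in r$ for all $x,y$.
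The minimal DFA of $r$ has at most as many states as this congruence has classes.

The Orthogonal Vectors problem (OV) asks, for two sets of $N$ vectors in $\{0,1\}^d$, whether some vector of the first is orthogonal to some vector of the second.

\begin{conjecture*}[Moderate-dimension OVC, see~\cite{GIKW19}]
There is no $\eps>0$ for which OV has an $N^{2-\eps}\poly(d)$-time algorithm.
\end{conjecture*}

\begin{hypothesis*}[$k$-Clique hypotheses, see~\cite{ABV18}]
There are no $k\ge3$ and $\eps>0$ for which $k$-cliques in $\nu$-vertex graphs can be detected in $O(\nu^{\omega k/3-\eps})$ time.
The combinatorial version excludes combinatorial algorithms with running time $O(\nu^{k-\eps})$.
\end{hypothesis*}

\section{OV, Clique and Formula Satisfiability to ERE Matching}\label{sec:lower}

This section proves Theorems~\ref{thm:ere} and~\ref{thm:sf}.
All reductions in it are combinatorial.

\subsection{Circuit Triangle}

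Our circuits have NOT gates, and AND and OR gates of unbounded fan-in.

\begin{definition}
An instance of \emph{depth-$t$ Circuit Triangle} consists of sets $A,B,C\subseteq\{0,1\}^s$ of size at most $N$, where $s\ge2$, and circuits $F_1,F_2,F_3$ of depth at most $t$, each with $2s$ inputs and at most $s$ gates.
The question is whether $F_1(a,b)\wedge F_2(b,c)\wedge F_3(a,c)$ holds for some $a\in A$, $b\in B$ and $c\in C$.
\end{definition}

Vectors can be padded, so $s$ only needs to bound the dimension and the number of gates.

\begin{lemma}\label{lem:sources}
Let $\alpha\ge1$. Suppose that, for every constant $t$, depth-$t$ Circuit Triangle can be solved in $N^\alpha\poly(s)$ time.
Then OV can be solved in $N^\alpha\poly(d)$ time, $3k$-Clique in $O(\nu^{\alpha k+k_0})$ time with $k_0$ independent of $k$, and satisfiability of polynomial-size formulas in $2^{(\alpha/2+o(1))\nu}$ time.
\end{lemma}

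\begin{proof}
For OV, let $B$ be a singleton, let $F_1=F_2=1$, and let $F_3(a,c)=\bigwedge_j\neg(a[j]\wedge c[j])$.

For $3k$-Clique, represent each $k$-clique $K$ by $2\nu$ bits: the indicator of $K$, followed by the indicator of the vertices that are not common neighbors of $K$.
Let $A=B=C$ be the set of these vectors.
Each $F_i$ checks that the first half of its first argument is orthogonal to the second half of its second argument.
This holds exactly when the two cliques are disjoint and completely joined.
We have $N\le\nu^k$ and $s=O(\nu)$, and $t$ is an absolute constant.

For satisfiability, we use a standard depth reduction.
Rebalance the formula to fan-in two and depth $O(\log\nu)$~\cite{Spi71}, and cut it into a constant number of layers of depth at most $\frac12\log\nu$.
Every piece has at most $\sqrt\nu$ inputs, and we replace it by a DNF.
This gives a constant-depth circuit $F_3$ with $2^{O(\sqrt\nu)}$ gates.
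Let $A$ and $C$ list the assignments to the two halves of the variables, and choose $B,F_1,F_2$ as for OV.
\end{proof}

\subsection{Circuits to Trees}

\begin{definition}
A \emph{$0$-tree} is a label in $[0,5]$.
For $h\ge1$, an \emph{$h$-tree} is a finite, possibly empty, sequence of $(h-1)$-trees, called its \emph{children}.
We write $|x|$ for the number of nodes of $x$.
For $0$-trees, $x\bowtie y$ means $x=y$.
For $h$-trees with $h\ge1$, $x\bowtie y$ means that there are \emph{no} children $x'$ of $x$ and $y'$ of $y$ with $x'\bowtie y'$.
\end{definition}

\begin{lemma}\label{lem:trees}
Let $F(a,b)$ be a circuit of depth at most $t$ with at most $s$ gates, where $a,b\in\{0,1\}^s$.
There are $h=O(t+\log^*s)$ and maps $X,Y$ from $\{0,1\}^s$ to $h$-trees, computable in $s^{O(t)}$ time, such that $X(a)\bowtie Y(b)$ if and only if $F(a,b)=1$.
\end{lemma}

\begin{proof}
In a \emph{guarded circuit}, a wire $(g,g')$ leads from a gate $g$ to one of its inputs $g'$ and may carry a literal over the bits of $a$ and $b$, its \emph{guard}.
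The gate $g$ is true unless it has a wire $(g,g')$ such that $g'$ and the guard, if any, are true.
So a gate without wires is true, and a gate with unguarded wires is a NOR gate.
A gate whose only wire has guard $\neg z$ and leads to a gate without wires computes $z$.
Hence $F$ has a guarded circuit with $O(s)$ gates, depth $t'=O(t)$ and no parallel wires.
Let $V_j$ contain a separate copy of each gate that is reached from the output by a path of exactly $j$ wires.
Wires now lead from $V_j$ to $V_{j+1}$, and $V_j=\emptyset$ for $j>t'$.

We add further gates, layer by layer.
Put $U_0=V_0$.
Given $U_j$, let $\ell_j\ge0$ be least with $2^{\ell_j}\ge|U_j|$, and give the gates $g\in U_j$ distinct names $\mathrm{nm}(g)\in\{0,1\}^{\ell_j}$.
Let $U_{j+1}$ consist of $V_{j+1}$ and $2\ell_j$ new gates $e_{j,p,\beta}$ without wires, for $p\in[1,\ell_j]$ and $\beta\in\{0,1\}$.
By induction $|U_j|=O(s)$, and for $j\ge t'$ we have $|U_{j+1}|=2\ell_j$.
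The map $q\mapsto2\lceil\log q\rceil$ decreases every integer $q\ge7$, and applying it twice to a large $q$ gives at most $\log q$.
So there is an $h>t'$ with $|U_h|\le6$ and $h=O(t+\log^*s)$.

For $g\in U_j$ we define $(h-j)$-trees $X_g$ and $Y_g$, which depend on $a$ and $b$ respectively.
For $j=h$, give the gates distinct labels and let $X_g=Y_g$ be the label of $g$.
For $j<h$, the children of $X_g$ are the trees $X_{g'}$ for the following gates $g'$:
\begin{itemize}
\item the targets of those wires of $g$ that have no guard falsified by $a$;
\item the gates $e_{j,p,\mathrm{nm}(g)[p]}$ for $p\in[1,\ell_j]$.
\end{itemize}
The children of $Y_g$ are defined in the same way, using $b$ and the gates $e_{j,p,1-\mathrm{nm}(g)[p]}$.

We show by downward induction on $j$ that, for $f,g\in U_j$,
\[
X_f\bowtie Y_g\iff f=g\text{ and }g\text{ is true on }(a,b).
\]
For $j=h$ this holds because all gates in $U_h$ are true.
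For $j<h$, the induction hypothesis says that $X_f\bowtie Y_g$ fails exactly when the two lists of gates share a true gate.
If $f\ne g$, their names differ at some position $p$, and the lists share the true gate $e_{j,p,\mathrm{nm}(f)[p]}$.
If $f=g$, the shared gates are exactly the targets of the wires of $g$ that have no false guard.
One of them is true exactly when $g$ is false.

Take $X(a)=X_g$ and $Y(b)=Y_g$ for the output gate $g$.
A node at depth $j$ has at most $|U_{j+1}|$ children.
This is $O(s)$ on the first $t'$ levels, and $O(\log s)$ on the remaining $O(\log^*s)$ levels.
So the trees have $s^{O(t)}$ nodes and can be built in that time.
\end{proof}

\subsection{Trees to EREs}

\begin{definition}
An \emph{$h$-tester} over an alphabet $\Gamma$ consists of an ERE $E$ and maps $L,R$ from $h$-trees to $\Gamma^*$ such that
\begin{equation}\label{eq:tester}
L(x)\,u\,R(y)\in E\iff x\bowtie y
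\end{equation}
for all $h$-trees $x,y$ and all fillers $u$.
A \emph{filler} is a string $u_1u_2$, where $u_1$ is a concatenation of values of $L$ and letters outside $\Gamma$, and $u_2$ is a concatenation of values of $R$ and letters outside $\Gamma$.
The tester is \emph{strong} if \eqref{eq:tester} holds for every string $u$.
\end{definition}

Every tester below has an alphabet that does not depend on $h$ and contains a letter $\lab k$ for each label $k\in[0,5]$.
It will be clear from the constructions that $E$ can be computed in $\poly(h)$ time, and $L(x)$ and $R(x)$ in $|x|\poly(h)$ time.

\begin{lemma}\label{lem:star}
For every $h\ge1$ there is an $h$-tester with $|E|=O(h)$.
\end{lemma}

\begin{proof}
Let $\Gamma=\{0,1,\$,\#,\lo,\ro,\lab0,\dots,\lab5\}$.
For $i\in[1,h]$, define
\begin{align*}
\tk&=[01][01]^*\,\$\,\$^*, &
\skp&=\tk\,\lo+\ro\,\tk+[\#\,\lab0\cdots\lab5],\\
G_0&=1\top+\textstyle\sum_{k=0}^5\lo\,\lab k\,\top\,\lab k\,\ro, &
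P_i&=\bigl(G_{i-1}\cap(\tk+\lo\top\ro)\bigr)+\skp,\\
G_i&=\neg(\Gamma\,P_i^*\,\Gamma).
\end{align*}
Since $G_{i-1}$ occurs once in $G_i$, we have $|G_h|=O(h)$.

For $S\subseteq[0,h]$, the \emph{ticket} $T(S)$ is the string $\beta_0\cdots\beta_h\,\$^{h+1}$, where the bit $\beta_i$ is chosen so that $\beta_i+i$ is odd exactly when $i\in S$.
The point of this choice is that $G_i$ matches $T(S)$ if and only if $i\in S$.
Let $\sigma_i=T(\{i-1\})$ and $\tau_i=T([0,h]\setminus\{i-1\})$.
Encode labels by $L_0(k)=R_0(k)=\lab k$, and $i$-trees with $i\ge1$ by
\[
L_i(x)=\Bigl(\bigodot_{x'}\sigma_i\,\lo\,L_{i-1}(x')\Bigr)\tau_i\,\#,\qquad
R_i(y)=\#\,\tau_i\Bigl(\bigodot_{y'}R_{i-1}(y')\,\ro\,\sigma_i\Bigr),
\]
where $x'$ and $y'$ range over the children of $x$ and $y$.
Put $L(x)=\lo L_h(x)$, $R(y)=R_h(y)\ro$ and $E=G_h$.
We verify \eqref{eq:tester} in Appendix~\ref{app:star}.
\end{proof}

\subsection{Trees to Star-Free EREs}

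Suppose that strings $\rho_i,\sigma_i,\tau_i$ are given for $i\in[1,h]$.
Put $L_0(k)=\lab k$ and
\begin{equation}\label{eq:enc}
L_i(x)=\rho_i\Bigl(\bigodot_{x'}\sigma_i\,L_{i-1}(x')\Bigr)\tau_i .
\end{equation}
Call an ERE $D_i$ a \emph{navigator for level $i$} if, for every $i$-tree $x$ and every string $v$, the prefixes of $L_i(x)v$ that $D_i$ matches are exactly those that end with one of the occurrences of $\sigma_i$ displayed in~\eqref{eq:enc}.

\begin{lemma}\label{lem:nav}
Star-free navigators $D_1,\dots,D_h$ yield a strong star-free $h$-tester with $|E|=O(\sum_i|D_i|)$.
\end{lemma}

\begin{proof}
Let $G_0=\sum_{k=0}^5\lab k\,\top\,\lab k$ and $G_i=\neg(D_i\,G_{i-1}\,\rev{D_i})$.
We show by induction that $z=L_i(x)\,u\,\rev{L_i(y)}$ is in $G_i$ if and only if $x\bowtie y$, for every $u$.
This is immediate for $i=0$.
For $i\ge1$, remove from $z$ a prefix in $D_i$ and a suffix in $\rev{D_i}$.
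What remains has the form $L_{i-1}(x')\,u'\,\rev{L_{i-1}(y')}$ for children $x'$ and $y'$, and every pair of children arises in this way.
So $z\notin G_i$ if and only if $x'\bowtie y'$ for some pair of children.
Take $L=L_h$, $R(y)=\rev{L_h(y)}$ and $E=G_h$.
\end{proof}

\begin{lemma}\label{lem:sf}
For every $h\ge1$ there is a strong star-free $h$-tester with $|E|=O(h\lambda(h))$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:nav} twice.
The first application uses the binary delimiters of~\cite{NNT26}.
For a height $h'$, let $\rho_i=\emp$, $\sigma_i=\mathsf s\,\mathrm{bin}(i)$ and $\tau_i=\mathsf t\,\mathrm{bin}(i)$, where $\mathsf s,\mathsf t$ are letters and all numerals have $\lceil\log(h'+1)\rceil$ bits.
In $L_i(x)v$, the only occurrences of $\sigma_i$ and $\tau_i$ that start inside $L_i(x)$ are those displayed in~\eqref{eq:enc}.
Hence $\neg(\top\tau_i\top)\,\sigma_i$ is a navigator for level $i$.
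We obtain a strong star-free $h'$-tester $(E',L',R')$ with $|E'|=O(h'\log(h'+1))$.

Equality of two numbers in $[1,h]$ has a constant-depth circuit with $O(\log(h+1))$ gates.
Lemma~\ref{lem:trees} therefore gives $h'=O(1+\log^*h)$ and $h'$-trees $X(i),Y(i)$ of size $\poly(h)$ such that $X(i)\bowtie Y(j)$ if and only if $i=j$.
Take the tester above for this $h'$.
With new letters $\mathsf S$ and $\mathsf T$, define for the second application
\[
\rho_i=L'(X(i)),\quad\sigma_i=R'(Y(i))\,\mathsf S,\quad\tau_i=R'(Y(i))\,\mathsf T,\quad
D=(E'\,\mathsf S)\cap\neg(E'\,\mathsf T\,\top).
\]
A prefix of $L_i(x)$ that ends in $\mathsf S$ has the form $L'(X(i))\,u\,R'(Y(j))\,\mathsf S$, where $\sigma_j$ is the delimiter at its end.
Because the tester $E'$ is strong, this prefix is in $E'\mathsf S$ if and only if $j=i$.
By the same argument, the shortest prefix of $L_i(x)v$ in $E'\mathsf T$ is $L_i(x)$ itself.
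Hence $D$ matches exactly the proper prefixes of $L_i(x)$ that end with a displayed $\sigma_i$.
So $D$ is a navigator for every level, and $|D|=O(\lambda(h))$.
\end{proof}

\subsection{Circuit Triangle to ERE Matching}

We first record that two letters are enough.

\begin{lemma}\label{lem:binary}
For every fixed alphabet $\Sigma$ there is an injective homomorphism $\varphi\colon\Sigma^*\to\{0,1\}^*$ with the following property.
Every ERE $r$ over $\Sigma$ can be converted in linear time into an ERE over $\{0,1\}$, of length $\Theta(|r|)$ and the same star height, whose language is $\{\varphi(w)\mid w\in r\}$.
\end{lemma}

\begin{proof}
Map the $j$-th letter to $10^j1$.
The set $\varphi(\Sigma^*)$ is the language of the star-free ERE
\[
K=\emp+\bigl(10\top\cap\top01\cap\neg(\top(010+111+0^{|\Sigma|+1})\top)\bigr).
\]
Replace each letter of $r$ by its image, and each subexpression $\neg e$ by $K\cap\neg e$.
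Correctness follows by induction on $r$, using injectivity of $\varphi$ for $\cap$ and $\neg$.
\end{proof}

\begin{lemma}\label{lem:reduction}
Suppose ERE matching over $\{0,1\}$ takes time $T(n,m)$.
Then depth-$t$ Circuit Triangle can be solved in time $Ns^{O(t)}+T(n,m)$, where $n\le Ns^{O(t)}$ and $m=O(t+\log^*s)$.
If the matching algorithm handles only star-free EREs, the same holds with $m/\lambda(m)=O(t+\log^*s)$.
\end{lemma}

\begin{proof}
For $j\in[1,3]$, apply Lemma~\ref{lem:trees} to $F_j$ to get $h_j,X_j,Y_j$, and take an $h_j$-tester with expression $E_j$.
Rename letters so that the three testers have disjoint alphabets $\Gamma_j$.
Let $\mathcal L_j(v)$ be the left encoding of $X_j(v)$, and $\mathcal R_j(v)$ the right encoding of $Y_j(v)$.
Let $\Sigma$ consist of the three alphabets and five new letters $\mathsf a,\mathsf a',\mathsf b,\mathsf c',\mathsf c$.
Define
\begin{align*}
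w&=\bigodot_{a\in A}\bigl(\mathsf a\,\mathcal L_3(a)\,\mathsf a'\,\mathcal L_1(a)\bigr)\;
\bigodot_{b\in B}\bigl(\mathcal R_1(b)\,\mathsf b\,\mathcal L_2(b)\bigr)\;
\bigodot_{c\in C}\bigl(\mathcal R_2(c)\,\mathsf c'\,\mathcal R_3(c)\,\mathsf c\bigr),\\
r&=\top\,\mathsf a\,\bigl(E_3\cap(Z\,\mathsf a'\,E_1\,\mathsf b\,E_2\,\mathsf c'\,Z)\bigr)\,\mathsf c\,\top,
\end{align*}
where $Z=\neg(\top(\Sigma\setminus\Gamma_3)\top)$ matches the strings over $\Gamma_3$.

A match of $r$ chooses occurrences of $\mathsf a$, $\mathsf b$ and $\mathsf c$, and thereby vectors $a$, $b$ and $c$.
The two copies of $Z$ force the chosen $\mathsf a'$ and $\mathsf c'$ to belong to the same $a$ and $c$.
The expressions $E_1,E_2,E_3$ are then applied to
\[
\mathcal L_1(a)\,u_1\,\mathcal R_1(b),\qquad\mathcal L_2(b)\,u_2\,\mathcal R_2(c),\qquad\mathcal L_3(a)\,u_3\,\mathcal R_3(c).
\]
Each $u_j$ is a filler for the $j$-th tester, because all its left encodings precede all its right encodings in $w$.
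So $w\in r$ if and only if the instance is a yes-instance.
Finally, apply Lemma~\ref{lem:binary}.

The string is built in $Ns^{O(t)}$ time.
Let $h=\max_jh_j=O(t+\log^*s)$.
The testers of Lemma~\ref{lem:star} give $m=O(h)$.
Those of Lemma~\ref{lem:sf} give a star-free expression with $h\le m=O(h\lambda(h))$, and hence $m/\lambda(m)=O(h)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ere} and~\ref{thm:sf}]
Suppose that matching takes $O(n^\alpha g(m))$ time, with $\alpha\ge1$.
The constant in the bound $O(t+\log^*s)$ of Lemma~\ref{lem:reduction} is absolute.
So, in both theorems, we can fix $\gamma$ such that the expressions produced there satisfy $g(m)\le\tower((t+\log^*s)/2)$.
This is less than $s$ when $\log^*s\ge t+2$, and is bounded in terms of $t$ otherwise.
Thus depth-$t$ Circuit Triangle can be solved in $N^\alpha\poly(s)$ time for every constant $t$, and Lemma~\ref{lem:sources} applies.
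Taking $\alpha=2-\eps$ gives (a) and (c).
Taking $\alpha=\omega-\eps$ or $\alpha=3-\eps$, with $k>(k_0+1)/\eps$, gives (b).
\end{proof}

\section{Small Automata for EREs with Few Nested Stars}\label{sec:upper}

This section proves Theorem~\ref{thm:upper} and Corollary~\ref{cor:states}.
Fix an alphabet $\Sigma$ and an ERE $r$ of length $m$ and star height $H$.
Constants may depend on $\Sigma$.

\subsection{Small Expressions and Factorization Forests}

By the product and subset constructions, an ERE of length at most $\kappa$ has a DFA with $\tower(O(\kappa))$ states.
Its syntactic congruence then also has $\tower(O(\kappa))$ classes.
There are $2^{O(\kappa)}$ such EREs.
So there is a constant $C$ such that, for all $\kappa\ge1$, the intersection of all their congruences has at most $\tower(C\kappa)$ classes.

Set $\kappa=\lfloor(\log^*m-2)/C\rfloor$.
We may assume $\kappa\ge1$, since this excludes only finitely many $m$.
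Call an ERE \emph{small} if its length is at most $\kappa$, and \emph{large} otherwise.
Let $M$ be the quotient of $\Sigma^*$ by the intersection above, and let $\eta\colon\Sigma^*\to M$ be the quotient map.
Then $|M|\le\tower(\log^*m-2)\le\log m$.
The value $\eta(v)$ determines which small EREs match $v$, and in particular whether $v$ is empty.

\begin{theorem}[Simon~\cite{Sim90}; see~\cite{Kuf08} for a sharper constant]\label{thm:simon}
Let $\eta\colon\Sigma^*\to M$ be a homomorphism into a finite monoid.
Every nonempty string is spelled by the leaves of an ordered tree of height at most $9|M|$ such that each leaf is a letter, and each inner node either has two children or has children whose strings are all mapped by $\eta$ to the same idempotent.
\end{theorem}

Let $W_0=\Sigma\cup\{\emp\}$.
For $j\ge1$, let $W_j$ consist of the strings $u\,u_1\cdots u_d\,u'$, where $d\ge0$, all $d+2$ pieces lie in $W_{j-1}$, and $u_1,\dots,u_d$ are mapped by $\eta$ to the same idempotent.
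Then $W_{j-1}\subseteq W_j$.
By induction, each $W_j$ is closed under taking substrings.
Theorem~\ref{thm:simon} gives $W_{9|M|}=\Sigma^*$.

For an ERE $e$, write $v\equiv_e v'$ if $\eta(v)=\eta(v')$ and $v,v'$ are syntactically congruent for $e$.
This is a congruence, and we write $[v]_e$ for the class of $v$.
Let $\idx(e,j)$ be the number of classes that meet $W_j$.
We measure these numbers on the scale
\[
Q_0=|\Sigma|\cdot2^{(m+1)|M|}+1,\qquad Q_{k+1}=\exp_4(Q_k).
\]
Note that $Q_0\ge\max\{4,m,|M|\}$.

\subsection{Single Operations and Chains}

The first lemma is the familiar construction behind the Sch\"utzenberger product, restricted to $W_j$.

\begin{lemma}\label{lem:step}
Let $e$ be one of $e_1+e_2$, $e_1\cap e_2$, $e_1e_2$ and $e_1^*$.
If $\idx(e_i,j)\le Q_k$ for each operand $e_i$, then $\idx(e,j)\le Q_{k+1}$.
\end{lemma}

\begin{proof}
For $+$ and $\cap$, the classes $[v]_{e_1}$ and $[v]_{e_2}$ determine $[v]_e$.
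For $e_1e_2$, we also record the set $\{([v_1]_{e_1},[v_2]_{e_2})\mid v=v_1v_2\}$.
These data determine whether $xvy\in e$: the two classes of $v$ handle splitting points in $x$ or $y$, and the set handles splitting points in $v$.

For $e_1^*$, we record $[v]_{e_1}$ and the set $\{([v_1]_{e_1},[v_3]_{e_1})\mid v=v_1v_2v_3,\ v_2\in e_1^*\}$.
Indeed, $xvy\in e_1^*$ if and only if we can write $x=x_1x_2$ and $y=y_1y_2$, with $x_1,y_2\in e_1^*$, so that one of the following holds:
\begin{itemize}
\item $x_2vy_1\in e_1$;
\item $v=v_1v_2v_3$ with $v_2\in e_1^*$ and $x_2v_1,\,v_3y_1\in e_1+\emp$.
\end{itemize}
The recorded data determine both conditions.

Since $W_j$ is closed under substrings, the data take at most $Q_k^2\,2^{Q_k^2}\le Q_{k+1}$ values on $W_j$ in every case.
\end{proof}

A \emph{chain} is a sequence of EREs $r_0,\dots,r_\ell$ with $\ell\le m$ in which each $r_i$, $i\ge1$, either is $\neg r_{i-1}$ or combines $r_{i-1}$ with a small ERE by $+$, $\cap$ or concatenation, in either order.
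The next lemma is the heart of the upper bound.
It says that a whole chain costs only two steps on our scale.

\begin{lemma}\label{lem:chain}
Let $r_0,\dots,r_\ell$ be a chain and let $k\ge0$.
If $\idx(r_0,j)\le Q_{j+k}$ for all $j\ge0$, then $\idx(r_\ell,j)\le Q_{j+k+2}$ for all $j\ge0$.
\end{lemma}

The proof is in Appendix~\ref{app:chain}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Call a large subexpression of $r$ a \emph{junction} if it is a star, or a binary operation on two large operands.
For a subexpression $e$, let $b(e)$ be the largest number of junctions on a path from the root of $e$ to a leaf.
Each binary junction on such a path has a large operand off the path, and these operands are disjoint.
Hence $b(e)\le H+m/\kappa$.

We show by induction on $|e|$ that
\begin{equation}\label{eq:main}
\idx(e,j)\le Q_{j+3b(e)+2}\qquad\text{for all }j\ge0.
\end{equation}
Start at $e$.
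While the current expression is large and not a junction, move to its large operand if it has one, and to any operand otherwise.
Read backwards, the expressions visited form a chain $r_0,\dots,r_\ell=e$, in which $r_0$ is small or a junction.
If $r_0$ is small, then $\idx(r_0,j)\le|M|\le Q_j$.
If $r_0$ is a junction, each of its operands $e'$ has $b(e')\le b(e)-1$.
The induction hypothesis gives $\idx(e',j)\le Q_{j+3b(e)-1}$, and Lemma~\ref{lem:step} gives $\idx(r_0,j)\le Q_{j+3b(e)}$.
In both cases Lemma~\ref{lem:chain} yields~\eqref{eq:main}.

Now take $j=9|M|\le9\log m$.
We have $Q_0=2^{O(m\log m)}\le\tower(O(\log^*m))$.
So the minimal DFA of every subexpression of $r$ has at most
\[
Q_{9|M|+3\lfloor H+m/\kappa\rfloor+2}\le\tower\bigl(O(H+m/\log^*m)\bigr)
\]
states.
The algorithm builds these DFAs bottom-up by the usual constructions and minimizes after every step.
Each of the $m$ steps takes time at most exponential in the sizes of the DFAs of the operands, which adds only a constant to the height.
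For matching, run the final DFA on the string.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:states}]
The upper bounds follow from Theorem~\ref{thm:upper} with $H=0$.
For the lower bound, apply Lemma~\ref{lem:trees} to equality of vectors of dimension $\tower(k)$.
This gives trees of height $h=O(k)$, and we take the $h$-tester of Lemma~\ref{lem:sf}.
Since $L(X(a))\,R(Y(b))\in E$ if and only if $a=b$, a DFA for $E$ reaches different states on the $2^{\tower(k)}$ strings $L(X(a))$.
The same holds after applying Lemma~\ref{lem:binary}.
The expression has length $O(k\lambda(k))$, so length at most $m$ allows $k=\Omega(m/\lambda(m))$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:upper} needs the alphabet to be fixed.
If every delimiter may be a new letter of unit cost, the first construction in Lemma~\ref{lem:sf} already has length linear in the height.
Over a fixed alphabet, we have not closed the factor $\log\log^*m$ between Theorems~\ref{thm:sf} and~\ref{thm:upper}.
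\end{remark}

\appendix
\section{Detailed Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:star}}\label{app:star}

\begin{claim}\label{clm:ticket}
Let $0\le i\le k$ and $\beta_0,\dots,\beta_k\in\{0,1\}$.
Then $G_i$ matches $\beta_0\cdots\beta_k\,\$^{k+1}$ if and only if $\beta_i+i$ is odd.
In particular, $T(S)\in G_i$ if and only if $i\in S$.
\end{claim}

\begin{proof}
For $i=0$, the string is matched exactly when $\beta_0=1$.
For $i\ge1$, deleting the first and last letters leaves the nonempty string $v=\beta_1\cdots\beta_k\,\$^k$.
It contains only bits and dollar signs, so every piece in a factorization of $v$ into strings of $P_i$ must lie in $G_{i-1}\cap\tk$.
Such a piece begins with a bit and ends with $\$$, so there can be only one piece.
Hence the original string is in $G_i$ if and only if $v\notin G_{i-1}$.
By induction, this means that $\beta_i+i-1$ is even.
\end{proof}

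Consequently, $\sigma_j\in G_{i-1}$ if and only if $j=i$, and $\tau_j\in G_{i-1}$ if and only if $j\ne i$.

Call a string \emph{ordered} if no $\ro$ in it occurs before a $\lo$.
The strings $L_i(x)$ contain no $\ro$, and the strings $R_i(y)$ contain no $\lo$.
So every filler is ordered, and the next claim proves the lemma.

\begin{claim}
For $i\in[0,h]$, $i$-trees $x,y$ and an ordered string $u$, we have $\lo\,L_i(x)\,u\,R_i(y)\,\ro\in G_i$ if and only if $x\bowtie y$.
\end{claim}

\begin{proof}
The case $i=0$ is immediate.
Let $i\ge1$ and $z=L_i(x)\,u\,R_i(y)$.
The string $z$ is ordered, and hence so are its substrings.
We must show that $z\in P_i^*$ if and only if $x'\bowtie y'$ for some children $x'$ of $x$ and $y'$ of $y$.

Suppose that such children exist.
Write
\[
z=z_1\,\sigma_i\,\bigl(\lo\,L_{i-1}(x')\,u'\,R_{i-1}(y')\,\ro\bigr)\,\sigma_i\,z_2 .
\]
The bracketed string is in $P_i$ by induction, and $\sigma_i\in P_i$ by Claim~\ref{clm:ticket}.
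The strings $z_1$ and $z_2$ are concatenations of labels, letters $\#$, strings $\sigma_j\lo$ and $\ro\sigma_j$, and tickets $\tau_j$ with $j<i$.
The tickets $\tau_j$ are in $P_i$ by Claim~\ref{clm:ticket}, and all the others are in $\skp$.
So $z\in P_i^*$.

Conversely, fix a factorization of $z$ into pieces from $P_i$.
Call a piece \emph{long} if it is in $\lo\top\ro$.
Since $z$ is ordered, at most one piece is long.
No piece begins with $\$$ or ends with a bit, so no ticket is cut.
Moreover, no ticket of $L_i(x)$ or $R_i(y)$ is adjacent in $z$ to a bit or a dollar sign.
So each such ticket $\theta$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $\theta$ lies inside the long piece;
\item[(ii)] the piece containing $\theta$ is $\theta\lo$ or $\ro\theta$;
\item[(iii)] $\theta$ is itself a piece, and $\theta\in G_{i-1}$.
\end{enumerate}
The ticket $\tau_i$ in $L_i(x)$ is followed by $\#$ and is not preceded by $\ro$.
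The ticket $\tau_i$ in $R_i(y)$ is preceded by $\#$ and is not followed by $\lo$.
Since $\tau_i\notin G_{i-1}$, both satisfy (i).
So there is a long piece, and it begins at a $\lo$ of $L_i(x)$ and ends at a $\ro$ of $R_i(y)$.

The first letter of the long piece is preceded by a ticket $\sigma_j$.
This ticket satisfies neither (i) nor (ii), because the $\lo$ after it starts a new piece and $L_i(x)$ contains no $\ro$.
So it satisfies (iii), which forces $j=i$.
In the same way, the ticket after the long piece is $\sigma_i$.
Therefore the long piece is $\lo\,L_{i-1}(x')\,u'\,R_{i-1}(y')\,\ro$ for some children $x'$ and $y'$.
It is not in $\skp$, so it is in $G_{i-1}$, and induction gives $x'\bowtie y'$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:chain}}\label{app:chain}

We assign to each string a left type and a right type, show that together they determine its class for $r_\ell$, and then count the types that occur in $W_j$.

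For $v\in\Sigma^*$, let
\[
\ann(v)=\{(i,\eta(v_2))\mid i\in[0,\ell],\ v=v_1v_2,\ v_1\in r_i\}.
\]
Let $\Delta=\Sigma\times2^{[0,\ell]\times M}$, so that $|\Delta|+1\le Q_0$.
Form $\hat v\in\Delta^*$ by attaching to each letter of $v$ the value of $\ann$ on the suffix that begins with that letter.
The suffixes of $\hat v$ are exactly the strings $\hat v_2$ for suffixes $v_2$ of $v$.
Let $\pi\colon\Delta^*\to\Sigma^*$ erase the annotations, and write $\eta(z)$ for $\eta(\pi(z))$.
For \emph{every} $z\in\Delta^*$, whether or not it has the form $\hat v$, define
\begin{align*}
\tp_0(z)&=\bigl([\pi(z)]_{r_0},\ \text{the first letter of $z$, or $\bot$ if $z=\emp$}\bigr),\\
\tp_{i+1}(z)&=\bigl(\tp_i(z),\ \{(\eta(z_1),\tp_i(z_2))\mid z=z_1z_2\}\bigr).
\end{align*}
The value $\tp_i(z)$ determines $\eta(z)$ and all $\tp_{i'}(z)$ with $i'<i$.

Types are \emph{compositional}: $\tp_i(z)$ and $\tp_i(z')$ determine $\tp_i(zz')$.
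This is clear for $i=0$.
It follows for $i+1$ by induction, because the set in $\tp_{i+1}(zz')$ is
\begin{equation}\label{eq:comp}
\{(\eta(z_1),\tp_i(z_2z'))\mid z=z_1z_2\}\ \cup\ \{(\eta(z)\eta(z_1),\tp_i(z_2))\mid z'=z_1z_2\}.
\end{equation}

\begin{claim}\label{clm:left}
Let $i\in[0,\ell]$.
If $\tp_i(\hat v)=\tp_i(\hat v')$, then $vy\in r_i\iff v'y\in r_i$ for all $y$.
\end{claim}

\begin{proof}
The hypothesis gives $v\equiv_{r_0}v'$, and so $\eta(v)=\eta(v')$.
It also gives $\ann(v)=\ann(v')$, because $\hat v$ and $\hat v'$ are both empty or have the same first letter.
This settles $i=0$.
For $i\ge1$, the cases $\neg$, $+$ and $\cap$ follow from the induction hypothesis and $\eta(vy)=\eta(v'y)$.
In the two remaining cases, let $e$ be the small operand.
By symmetry it suffices to assume $vy\in r_i$ and prove $v'y\in r_i$.

Let $r_i=e\,r_{i-1}$.
If the match splits $vy$ inside $y$, the same split works for $v'y$, since $\eta(v)=\eta(v')$.
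Otherwise $v=v_1v_2$ with $v_1\in e$ and $v_2y\in r_{i-1}$.
Equality of types gives $v'=v_1'v_2'$ with $\eta(v_1')=\eta(v_1)$ and $\tp_{i-1}(\hat v_2')=\tp_{i-1}(\hat v_2)$.
Then $v_1'\in e$, and $v_2'y\in r_{i-1}$ by induction.

Let $r_i=r_{i-1}\,e$.
If the split is inside $y$, use the induction hypothesis.
Otherwise $v=v_1v_2$ with $v_1\in r_{i-1}$ and $v_2y\in e$.
Then $(i-1,\eta(v_2))\in\ann(v)=\ann(v')$.
So $v'=v_1'v_2'$ with $v_1'\in r_{i-1}$ and $\eta(v_2')=\eta(v_2)$, and hence $v_2'y\in e$.
\end{proof}

Call $\tp_\ell(\hat v)$ the \emph{left type} of $v$.
Define the \emph{right type} by the mirror-image construction, with prefixes and suffixes exchanged.
The definitions of chains and of the sets $W_j$ are symmetric, so everything we prove about left types has a mirror image for right types.

\begin{claim}\label{clm:two}
If $v$ and $v'$ have the same left type and the same right type, then $v\equiv_{r_\ell}v'$.
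\end{claim}

\begin{proof}
We show by induction on $i$ that $xvy\in r_i\iff xv'y\in r_i$ for all $x,y$.
The case $i=0$ and the Boolean cases are as before.
Let $r_i=e\,r_{i-1}$ with $e$ small, and suppose $xvy\in r_i$.
A split inside $x$ is handled by the induction hypothesis, and a split inside $y$ by $\eta(v)=\eta(v')$.
Otherwise $v=v_1v_2$ with $xv_1\in e$ and $v_2y\in r_{i-1}$.
Equality of left types gives $v'=v_1'v_2'$ with $\eta(v_1')=\eta(v_1)$ and $\tp_{i-1}(\hat v_2')=\tp_{i-1}(\hat v_2)$.
Then $xv_1'\in e$, and $v_2'y\in r_{i-1}$ by Claim~\ref{clm:left}.
The converse follows by exchanging $v$ and $v'$.
The case $r_i=r_{i-1}\,e$ is the mirror image and uses right types.
\end{proof}

Let $K_j$ be the number of values that $\tp_\ell$ takes on $\pi^{-1}(W_j)$.

\begin{claim}\label{clm:count}
Let $j\ge1$ and let $q\ge Q_0$ be an integer.
If $K_{j-1}\le q$ and $\idx(r_0,j)\le q$, then $K_j\le\exp_4(q)$.
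\end{claim}

\begin{proof}
Let $z_1,\dots,z_d\in\pi^{-1}(W_{j-1})$ all be mapped by $\eta$ to the same idempotent $f$.
For $p\in[1,d+1]$, let $s_p=z_p\cdots z_d$, so that $s_{d+1}=\emp$.
Let $n_i$ be the number of distinct values among $\tp_i(s_1),\dots,\tp_i(s_{d+1})$.
Every $\pi(s_p)$ lies in $W_j$, so $n_0\le\idx(r_0,j)\cdot(|\Delta|+1)\le q^2$.

Fix $i<\ell$.
For $p\in[1,d]$, equation~\eqref{eq:comp} writes the set in $\tp_{i+1}(s_p)$ as $A_p\cup Z_p$, where
\[
A_p=\{(\eta(z),\tp_i(z's_{p+1}))\mid z_p=zz'\},\qquad
Z_p=\{(f\eta(z),\tp_i(z'))\mid s_{p+1}=zz'\}.
\]
By compositionality, both $A_p$ and $\tp_i(s_p)$ are determined by the pair
\[
c_p=\bigl(\tp_{i+1}(z_p),\,\tp_i(s_{p+1})\bigr),
\]
and this pair takes at most $qn_i$ values.

For a set $A$ of pairs, let $fA$ be the result of multiplying each first component by $f$ on the left.
Since $ff=f$, we have $fZ_{p+1}=Z_{p+1}$.
Therefore, for $p<d$,
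\[
Z_p=f(A_{p+1}\cup Z_{p+1})=fA_{p+1}\cup Z_{p+1}.
\]
So the sets $Z_p$ grow as $p$ decreases.
If $c_{p+1}=c_{p'}$ for some $p'\in[p+2,d]$, then $fA_{p+1}=fA_{p'}\subseteq Z_{p'-1}\subseteq Z_{p+1}$, and hence $Z_p=Z_{p+1}$.
Thus the sets grow strictly at most $qn_i$ times, and $Z_p$ takes at most $qn_i+1$ values.

The value $\tp_{i+1}(s_p)$ is determined by $c_p$ and $Z_p$.
Counting $s_{d+1}$ separately, we get
\[
n_{i+1}\le qn_i(qn_i+1)+1\le3q^2n_i^2 .
\]
Hence $3q^2n_{i+1}\le(3q^2n_i)^2$.
Since $3q^2n_0\le q^5$ and $\ell\le q$, it follows that $n_\ell\le B$, where $B=q^{5\cdot2^q}$.

If $d\ge B$, then $\tp_\ell(s_p)=\tp_\ell(s_{p'})$ for some $p<p'$.
By compositionality, deleting $z_p,\dots,z_{p'-1}$ does not change $\tp_\ell(z_1\cdots z_d)$.
The remaining factors still have image $f$, so we can repeat this until fewer than $B$ of them are left.

By the definition of $W_j$, every string in $\pi^{-1}(W_j)$ therefore has the same value of $\tp_\ell$ as a product of $B+1$ strings from $\pi^{-1}(W_{j-1})$, some of which may be empty.
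So $K_j\le q^{B+1}$.
Finally, as $q\ge4$,
\[
\log\log q^{B+1}\le6\cdot2^q\log q\le2^{2q}\le2^{2^q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
We show by induction that $K_j\le Q_{j+k+1}$.
We have $K_0\le|\Delta|+1\le Q_0$.
For $j\ge1$, apply Claim~\ref{clm:count} with $q=Q_{j+k}$.

If $v\in W_j$, then $\hat v\in\pi^{-1}(W_j)$.
So the strings of $W_j$ have at most $Q_{j+k+1}$ left types and, by the mirror-image argument, at most $Q_{j+k+1}$ right types.
Claim~\ref{clm:two} now gives $\idx(r_\ell,j)\le Q_{j+k+1}^2\le Q_{j+k+2}$.
\end{proof}

\end{document}
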